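\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\M{\mathcal M_{\mathcal R,\alpha}}
\def\cA{\mathcal A}
\def\cD{\mathcal D}
\def\cI{\mathcal I}
\def\cN{\mathcal N}
\def\cT{\mathcal T}
\def\dist{\operatorname{dist}}

\begin{document}

\title[Fractional strong maximal operator and arbitrary weights]{The multilinear fractional strong maximal operator and arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Multilinear fractional strong maximal operator; two-weight inequalities; reverse doubling; sharp weighted bounds; product fractional integrals}

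\begin{abstract}
We characterize the strong and weak two-weight inequalities for the multilinear fractional strong maximal operator, for arbitrary weights, when $q>\max_i p_i$. Each is equivalent to one rectangle condition with a tail. In the linear case this covers all $p<q$. The range is optimal in dimensions $n\ge2$: if $q\le\max_ip_i$, even testing on all measurable sets does not give the weak type. For all $p<q$ we reduce the problem to rectangles through one point, and we find exactly how many of the weights must be reverse doubling in each variable for the condition without tails to suffice. As applications, we obtain sharp one-weight bounds for $q>\max_ip_i$, and we show that the two-tailed condition of Sawyer and Wang characterizes the boundedness of product fractional integrals for $p<q$.
\end{abstract}

\maketitle

\section{Introduction}

The two-weight problem for the fractional maximal operator $M_\alpha$ associated with cubes was solved by Sawyer \cite{S1} in 1982 by means of a testing condition. When $p<q$, Wheeden \cite{Wh} found a more explicit criterion, which Gogatishvili and Kokilashvili \cite{GK} extended to spaces of homogeneous type.

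\medskip
\noindent\textbf{Theorem A} (\cite{Wh}, \cite{GK}).
Let $0<\alpha<n$, $1<p<q<\infty$ and $\sigma=\omega^{1-p'}$. Then $M_\alpha$ maps $L^p(\omega)$ to $L^q(\nu)$ if and only if
$$
\sup_{Q\text{ cube}}\sigma(Q)^{1/p'}\Big(\int_{\R^n}\big(|Q|^{1/n}+|x-c_Q|\big)^{(\alpha-n)q}\,\nu\,dx\Big)^{1/q}<\infty .
$$

For rectangles, the covering and stopping time arguments behind these results are not available for general weights. The known criteria therefore carry side conditions, such as product structure or reverse doubling; see \cite{KM}, \cite{KMM}. Following the work of Grafakos, Liu, P\'erez and Torres \cite{GLPT} on the case $\alpha=0$, Cao, Xue and Yabuta \cite{CXY} studied the operator
\begin{equation}\label{defM}
\M(\vec f)(x)=\sup_{R\ni x}|R|^{\frac\alpha n-m}\prod_{i=1}^m\int_R|f_i|\,dy,
\end{equation}
where $R$ runs over the rectangles with sides parallel to the axes. They say that $\sigma\in RD^{(d)}$, where $d>1$, if $d\,\sigma(I)\le\sigma(J)$ for all dyadic rectangles $I\subset J$ with $|I|=2^{-n}|J|$. Their main theorem is the following.

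\medskip
\noindent\textbf{Theorem B} (\cite{CXY}).
Let $0<\alpha<mn$, $1<p_i<\infty$, $\frac1p=\sum_i\frac1{p_i}$ and $p<q<\infty$. Suppose that every $\sigma_i=\omega_i^{1-p_i'}$ belongs to $RD^{(d)}$. Then $\M$ maps $L^{p_1}(\omega_1)\times\dots\times L^{p_m}(\omega_m)$ to $L^q(\nu)$, or to $L^{q,\infty}(\nu)$, if and only if
\begin{equation}\label{defA}
\cA:=\sup_R|R|^{\frac\alpha n-m}\,\nu(R)^{1/q}\prod_{i=1}^m\sigma_i(R)^{1/p_i'}<\infty .
\end{equation}

Tanaka and Yabuta \cite{TY} later proved a multilinear embedding theorem for dyadic rectangles, again under a reverse doubling hypothesis. Sufficient conditions of bump type were given in \cite{CXY2} and \cite{SW2}. Sawyer and Wang \cite{SW1} showed that without side conditions the rectangle condition is not sufficient, already for $m=1$. To our knowledge no criterion for arbitrary weights has been found, even for $m=1$ and $n=2$.

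In this paper we remove the hypothesis on the weights. We prove that the rectangle analogue of Theorem A holds when $q>\max_ip_i$, and that for $n\geq2$ it fails for every other $q$. In the whole range $p<q$ we show that only rectangles through a common point matter. This gives Theorem B under an optimal reverse doubling hypothesis.

Our criterion is quantitative, and it determines the sharp dependence on the weight constant in the one-weight inequality. For cubes and $m=1$ this dependence is due to Lacey, Moen, P\'erez and Torres \cite{LMPT}. For rectangles and $\alpha=0$, Lerner \cite{Le} recently found a logarithmic loss compared with cubes, and Ombrosi and Rey \cite{OR} improved the upper bounds, but a gap in the power remains between these two results. We show that for $q>\max_ip_i$ a logarithmic loss of Lerner's type is the exact answer.

The method is to replace the usual dyadic grid by one adapted to the measure $f^p\sigma$. This idea is due to Christ and Kiselev \cite{CK}; multi-parameter and multilinear versions of their lemma are in Bulj and Kova\v c \cite{BK} and Dabhi \cite{Da}. A related simplification for $p<q$ was found by Stepanov and Ushakova \cite{SU} for the two-dimensional Hardy operator.

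Section 2 contains the definitions and the statements. The two-weight criteria are proved in Section 3, and their range is shown to be optimal in Section 4. Section 5 treats reverse doubling weights, and Section 6 the one-weight bounds. In Section 7 we apply the method to product fractional integrals.

\section{Definitions and main results}

A weight is a nonnegative locally integrable function, which may vanish on a set of positive measure. A rectangle is a product $R=I_1\times\dots\times I_n$ of compact intervals of positive length. Throughout,
$$
0\le\alpha<mn,\qquad \beta=m-\frac\alpha n,\qquad 1<p_i<\infty,\qquad \frac1p=\sum_{i=1}^m\frac1{p_i},\qquad 0<q<\infty .
$$
Constants depend only on the dimensions and exponents unless stated otherwise. We use the convention $0\cdot\infty=0$.

Let $\sigma_1,\dots,\sigma_m,\nu$ be weights, and let $X$ be $L^q(\nu)$ or $L^{q,\infty}(\nu)$. We write $\cN(X)$ for the best constant in
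\begin{equation}\label{main}
\big\|\M(f_1\sigma_1,\dots,f_m\sigma_m)\big\|_X\le \cN(X)\prod_{i=1}^m\|f_i\|_{L^{p_i}(\sigma_i)} .
\end{equation}
For $\sigma_i=\omega_i^{1-p_i'}$ this is the inequality of Theorem B. We abbreviate $(f_1\sigma_1,\dots,f_m\sigma_m)$ to $\vec f\sigma$.

\begin{definition}[\textbf{Tail condition}]
For a measurable set $E$ and a rectangle $R$, put
$$
W(E)=\prod_{i=1}^m\sigma_i(E)^{1/p_i'},\qquad h_R(x)=\prod_{j=1}^n\big(|I_j|+\dist(x_j,I_j)\big)^{-\beta},
$$
and let
$$
\cT(X)=\sup_R\,W(R)\,\|h_R\|_X .
$$
\end{definition}

Note that $h_R(x)=|S|^{-\beta}$, where $S$ is the smallest rectangle containing $R$ and $x$. Hence $\M(\chi_R\sigma_1,\dots,\chi_R\sigma_m)\ge h_R\prod_i\sigma_i(R)$. Also $h_R=|R|^{-\beta}$ on $R$. So for all exponents
\begin{equation}\label{easy}
\cA\le\cT(X)\le\cN(X).
\end{equation}

\begin{definition}[\textbf{Anchored operator}]
For $z\in\R^n$, define $\M^z$ by restricting the supremum in \eqref{defM} to the rectangles that contain both $x$ and $z$. Let $\cN_z(X)$ be the best constant in \eqref{main} for $\M^z$.
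\end{definition}

\begin{definition}[\textbf{Reverse doubling in one variable}]
Let $R^{(j,k)}$ be obtained from $R$ by dilating the $j$th side by $2^k$ about its center. We write $\sigma\in RD_j$ if there are $C,\varepsilon>0$ such that $\sigma(R)\le C2^{-\varepsilon k}\sigma(R^{(j,k)})$ for all rectangles $R$ and all integers $k\ge0$.
\end{definition}

Our main results are the following.

\begin{theorem}[\textbf{Two-weight estimates for arbitrary weights}]\label{T1}
Let $\sigma_1,\dots,\sigma_m,\nu$ be arbitrary weights, and let $X$ be $L^q(\nu)$ or $L^{q,\infty}(\nu)$.
\begin{enumerate}
\item[(i)] If $q>\max_ip_i$, then $\cT(X)\le\cN(X)\le C\,\cT(X)$.
\item[(ii)] If $q>p$, then $\sup_z\cN_z(X)\le\cN(X)\le C\sup_z\cN_z(X)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[\textbf{Optimality of the range}]\label{T2}
Let $n\ge2$ and $q\le\max_ip_i$. There are weights such that
\begin{equation}\label{sets}
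\big\|\M(\chi_{E_1}\sigma_1,\dots,\chi_{E_m}\sigma_m)\big\|_{L^q(\nu)}\le C\prod_{i=1}^m\sigma_i(E_i)^{1/p_i}
\end{equation}
for all measurable sets $E_1,\dots,E_m$, and in particular $\cT(L^q(\nu))<\infty$, but $\cN(L^{q,\infty}(\nu))=\infty$.
\end{theorem}

Theorem \ref{T2} includes the strong maximal function itself, with $m=1$, $\alpha=0$ and $p=q$.

\begin{theorem}[\textbf{Optimal reverse doubling hypothesis}]\label{T3}
Let $q>p$ and $G_1,\dots,G_n\subset\{1,\dots,m\}$. Suppose that
\begin{equation}\label{G}
\sum_{i\in G_j}\frac1{p_i}\ge\frac1q\qquad(j=1,\dots,n).
\end{equation}
If $\sigma_i\in RD_j$ whenever $i\in G_j$, then for every weight $\nu$
$$
\cA\le\cN(L^{q,\infty}(\nu))\le\cN(L^q(\nu))\le C\cA,
$$
where $C$ also depends on the reverse doubling constants. If \eqref{G} fails, there are weights with $\sigma_i\in RD_j$ whenever $i\in G_j$, such that $\cA<\infty$ and $\cN(L^q(\nu))=\infty$.
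\end{theorem}

Since $RD^{(d)}\subset RD_j$ for all $j$ (Lemma \ref{LRD}), Theorem B is contained in the case $G_1=\dots=G_n=\{1,\dots,m\}$.

In the one-weight problem $\frac1q=\frac1p-\frac\alpha n$, the functions $w_1,\dots,w_m$ are positive and finite a.e., $\sigma_i=w_i^{-p_i'}$, and $\nu=\prod_iw_i^q$. Then $\cA$ is the $A_{(\vec p,q),\mathcal R}$ constant of \cite{CXY}, which we denote by $[\vec w]$.

\begin{theorem}[\textbf{Sharp one-weight estimates}]\label{T4}
Let $\frac1q=\frac1p-\frac\alpha n$, $q>\max_ip_i$ and $\rho=m-\frac1p$. For all $A\ge1$,
\begin{align*}
\sup_{[\vec w]\le A}\cN(L^q(\nu))&\approx A^{1+\frac1{\rho q}}\big(\log(e+A)\big)^{\frac{n-1}q},\\
\sup_{[\vec w]\le A}\cN(L^{q,\infty}(\nu))&\approx A^{1+\frac{n-1}{n\rho q}} .
\end{align*}
\end{theorem}

For $m=1$ the strong type power is $1+p'/q$, the same as for cubes \cite{LMPT}. Iterating the one-dimensional estimate gives $n$ times this power.

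\begin{remark}
For $m=1$, Theorems \ref{T1}(i) and \ref{T4} cover all $p<q$. For $m\ge2$ and $p<q\le\max_ip_i$, our criterion for arbitrary weights is Theorem \ref{T1}(ii). By \eqref{anch} below it is an inequality of Hardy type on $\Z^n$, not a condition in closed form. Theorem \ref{T2} shows that for $n\ge2$ it cannot be replaced by testing \eqref{main} on sets. We do not determine the sharp one-weight bounds in that range.
\end{remark}

\section{Proof of Theorem 2.1}

We first construct the adapted grid. Let $\mu$ be an absolutely continuous probability measure supported in a rectangle $Q_0$, and let $\mu^{(j)}$ be its $j$th marginal. Since $\mu^{(j)}$ has no atoms, an interval $J$ with $\mu^{(j)}(J)>0$ can be cut at an interior point $z_J$ into two closed intervals of equal measure. We call them the children of $J$. Start from the $j$th side of $Q_0$ and cut repeatedly. Generation $l$ then consists of $2^l$ nonoverlapping intervals of measure $2^{-l}$.

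For $k\in\N_0^n$, let $\cD_k(\mu)$ be the family of rectangles $Q=J_1\times\dots\times J_n$ with $J_j$ of generation $k_j$. Put $z_Q=(z_{J_1},\dots,z_{J_n})$ and $\cD(\mu)=\bigcup_k\cD_k(\mu)$.

\begin{lemma}[Adapted grid]\label{grid}
Let $R=I_1\times\dots\times I_n$ be a rectangle.
\begin{enumerate}
\item[(a)] If $r>1$ and $\theta>0$, then $\sum_{k}\big(\sum_{Q\in\cD_k(\mu)}\mu(Q)^r\big)^\theta\le C_{n,r,\theta}$.
\item[(b)] There is a family of members of $\cD(\mu)$ contained in $R$ that covers $\mu$-almost all of $R$ and has at most $2^n$ members in each $\cD_k(\mu)$.
\item[(c)] If $\mu^{(j)}(I_j)>0$ for all $j$, there is $Q\in\cD(\mu)$ such that $R\cap Q_0\subset Q$ and $z_Q\in R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The members of $\cD_k(\mu)$ do not overlap, and each has measure at most $2^{-\max_jk_j}$. So the inner sum is at most $2^{-(r-1)\max_jk_j}$. Every positive power of this is summable over $\N_0^n$.

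(b) Fix $j$, and take the maximal grid intervals contained in $I_j$. In each generation, at most two grid intervals overlap $I_j$ without being contained in it, and each of them has at most one child contained in $I_j$. Thus each generation has at most two maximal intervals. Those of generations at most $l$ cover $I_j$ except for a set of $\mu^{(j)}$-measure at most $2^{1-l}$. Now take products over $j$.

(c) Let $I_j'$ be the intersection of $I_j$ with the $j$th side of $Q_0$. Start from that side, and pass to a child as long as some child contains $I_j'$. Since $\mu^{(j)}(I_j')>0$, this stops at an interval $J_j\supset I_j'$. Neither child of $J_j$ contains $I_j'$, so $z_{J_j}\in I_j'$. Take $Q=\prod_jJ_j$.
\end{proof}

We also use the inequality
\begin{equation}\label{upper}
\big\|\sup_l|g_l|\big\|_X^q\le\sum_l\|g_l\|_X^q .
\end{equation}
It holds for both choices of $X$ and all $q>0$, because $\{\sup_l|g_l|>\lambda\}=\bigcup_l\{|g_l|>\lambda\}$.

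\begin{proof}[Proof of Theorem \ref{T1}]
The lower bounds are clear from \eqref{easy} and the definitions. For the upper bounds we may assume, by monotone convergence, that the $f_i$ are nonnegative, are supported in a rectangle $Q_0$, and satisfy $\|f_i\|_{L^{p_i}(\sigma_i)}=1$. Let $d\mu_i=f_i^{p_i}\sigma_i\,dx$.

(i) Fix $x$ and a rectangle $R\ni x$. By Lemma \ref{grid}(b) and H\"older's inequality,
\begin{equation}\label{dec}
\int_Rf_i\sigma_i\,dy\le2^n\sum_{k\in\N_0^n}\ \max_{Q\in\cD_k(\mu_i),\ Q\subset R}\sigma_i(Q)^{1/p_i'}\mu_i(Q)^{1/p_i},
\end{equation}
where an empty maximum is zero. Given rectangles $Q_1,\dots,Q_m$, let $\widehat Q$ be the smallest rectangle containing all of them. Then $\prod_i\sigma_i(Q_i)^{1/p_i'}\le W(\widehat Q)$. If all the $Q_i$ lie in $R$, then also $|R|^{-\beta}\le h_{\widehat Q}(x)$.

For $\mathbf k=(k^1,\dots,k^m)\in(\N_0^n)^m$, define
$$
H_{\mathbf k}(x)=\max_{Q_1\in\cD_{k^1}(\mu_1),\dots,Q_m\in\cD_{k^m}(\mu_m)}W(\widehat Q)\,h_{\widehat Q}(x)\prod_{i=1}^m\mu_i(Q_i)^{1/p_i}.
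$$
This function does not depend on $R$. Multiplying the inequalities \eqref{dec} and taking the supremum over $R$, we get
$$
\M(\vec f\sigma)\le2^{mn}\sum_{\mathbf k}H_{\mathbf k}.
$$
By \eqref{upper},
$$
\|H_{\mathbf k}\|_X\le\cT(X)\prod_{i=1}^m\Big(\sum_{Q\in\cD_{k^i}(\mu_i)}\mu_i(Q)^{q/p_i}\Big)^{1/q}.
$$
Since $q>1$, the space $X$ has an equivalent norm, so we may sum over $\mathbf k$. Since $q/p_i>1$ for every $i$, Lemma \ref{grid}(a) gives $\|\M(\vec f\sigma)\|_X\le C\,\cT(X)$.

(ii) Let $\mu=\frac1m\sum_i\mu_i$. If $\prod_i\int_Rf_i\sigma_i\,dy>0$, then $\mu(R)>0$. By Lemma \ref{grid}(c) there is then $Q\in\cD(\mu)$ such that $z_Q\in R$ and $f_i\chi_R=f_i\chi_Q\chi_R$ for all $i$. Therefore
$$
\M(\vec f\sigma)\le\sup_{Q\in\cD(\mu)}\M^{z_Q}(f_1\chi_Q\sigma_1,\dots,f_m\chi_Q\sigma_m).
$$
We have $\prod_i\|f_i\chi_Q\|_{L^{p_i}(\sigma_i)}\le(m\mu(Q))^{1/p}$. So \eqref{upper} gives
$$
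\|\M(\vec f\sigma)\|_X^q\le\sup_z\cN_z(X)^q\sum_{Q\in\cD(\mu)}\big(m\mu(Q)\big)^{q/p}.
$$
The last sum is bounded by Lemma \ref{grid}(a), because $q/p>1$.
\end{proof}

\section{Proof of Theorem 2.2}

We encode a binary tree along a hyperbola. The obstruction is of the kind that occurs for the two-dimensional Hardy operator \cite{S2}. A similar one was used by Wang \cite{Wa} for one-sided maximal operators.

We may assume that $r:=p_1\ge q$. Put $\eta=1/(2mr')$, and let $L$ run over $\{1,2,4,8,\dots\}$. Let $B_L=\{2^L,\dots,2^{L+1}-1\}$. Let $\cI_L$ consist of $B_L$ and all the blocks of integers obtained from it by repeated bisection, down to single points. Write $\cI=\bigcup_L\cI_L$, and let $\#I$ be the cardinality of $I$.

\begin{lemma}\label{tree}
Let $0\le e_I\le(\#I)^{1-r'}$ for $I\in\cI$, and let $g(l)=\sum_{I\ni l}e_I$ for $l\in\Z$. Then $\|g\|_{\ell^r}^r\le C\sum_Ie_I$.
\end{lemma}

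\begin{proof}
Put $H(l)=\sum_{I\ni l}e_I/\#I$, so that $\sum_lH(l)=\sum_Ie_I$. The blocks containing $l$ have distinct cardinalities, all powers of $2$. Splitting them according to whether $\#I\le\lambda$, we get $g(l)\le\lambda H(l)+C\lambda^{1-r'}$ for every $\lambda>0$. If $H(l)>0$, the choice $\lambda=H(l)^{-1/r'}$ gives $g(l)^r\le CH(l)$. If $H(l)=0$, then $g(l)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
For $l\in\N$ and $I=\{a,\dots,b\}\in\cI$, set
\begin{align*}
P_l&=[2^l,2^{l+1}]\times[2^{-l},2^{1-l}]\times[1,2]^{n-2},\\
U_I&=[-2^{a+1},-2^a]\times[-2^{1-b},-2^{-b}]\times[-2,-1]^{n-2}.
\end{align*}
These rectangles do not overlap, and $|P_l|=1$. With $u_I=\chi_{U_I}/|U_I|$, define
\begin{gather*}
\sigma_1=\sum_{I\in\cI}(\#I)^{1-r'}u_I,\qquad \sigma_i=\sum_LL^{-\eta}u_{B_L}\quad(i\ge2),\\
\nu=\sum_LL^{-\eta q}\,2^{-L(1-q/r)}\sum_{l\in B_L}\chi_{P_l}.
\end{gather*}
The sums are locally finite, so these are weights.

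\smallskip
\noindent\textbf{$\bullet$ Testing on sets holds.}
For $i\ge2$ the total mass of $\sigma_i$ is finite, so $\sigma_i(E_i)\le C\sigma_i(E_i)^{1/p_i}$. Put $e_I=\sigma_1(E_1\cap U_I)$, and let $g$ be as in Lemma \ref{tree}.

A rectangle that meets both $P_l$ and $U_I$ has volume at least $2^{\max(l,a)}2^{-\min(l,b)}=2^{\dist(l,I)}$. Hence on $P_l$ the maximal function in \eqref{sets} is at most
$$
C\,\widetilde g(l)\prod_{i\ge2}\sigma_i(E_i)^{1/p_i},\qquad
\widetilde g(l):=\sum_{s\in\Z}2^{-\beta|s|}g(l+s)\ge\sum_I2^{-\beta\dist(l,I)}e_I .
$$
By Young's inequality and Lemma \ref{tree}, $\|\widetilde g\|_{\ell^r}\le C\sigma_1(E_1)^{1/r}$. Since $q\le r$, H\"older's inequality on each $B_L$ gives
$$
\sum_LL^{-\eta q}\,2^{-L(1-q/r)}\sum_{l\in B_L}\widetilde g(l)^q\le\|\widetilde g\|_{\ell^r}^q\sum_LL^{-\eta q}\le C\sigma_1(E_1)^{q/r}.
$$
This proves \eqref{sets}.

\smallskip
\noindent\textbf{$\bullet$ The weak type fails.}
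Fix $L$. Take $f_1=\sum_{I\in\cI_L}(\#I)^{r'-1}\chi_{U_I}$, and $f_i=\chi_{U_{B_L}}$ for $i\ge2$. Then $\int_{U_I}f_1\sigma_1\,dy=1$ for $I\in\cI_L$, and
$$
\|f_1\|_{L^r(\sigma_1)}^r=\sum_{I\in\cI_L}\#I=(L+1)2^L,\qquad \|f_i\|_{L^{p_i}(\sigma_i)}\le1\quad(i\ge2).
$$
For $l\in B_L$, the rectangle $[-2^{l+1},2^{l+1}]\times[-2^{1-l},2^{1-l}]\times[-2,2]^{n-2}$ has volume $4^n$. It contains $P_l$, and it contains $U_I$ for each of the $L+1$ blocks $I\ni l$, including $B_L$. Thus
$$
\M(\vec f\sigma)\ge4^{-n\beta}(L+1)L^{-(m-1)\eta}\quad\text{on }\bigcup_{l\in B_L}P_l .
$$
This union has $\nu$-measure $L^{-\eta q}2^{Lq/r}$. Consequently
$$
\cN(L^{q,\infty}(\nu))\ge c\,(L+1)^{1/r'}L^{-m\eta}\ge c\,L^{1/(2r')},
$$
and $L$ is arbitrarily large.
\end{proof}

\section{Proof of Theorem 2.3}

We need two lemmas. The second is a form of Finner's inequality \cite{Fi}.

\begin{lemma}\label{LRD}
If $\sigma\in RD^{(d)}$, then $\sigma\in RD_j$ for every $j$.
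\end{lemma}

\begin{proof}
Take $j=1$ and $R=I\times R'$. Up to a null set, $R'$ is a disjoint union of dyadic rectangles. Hence $d^l\sigma(J\times R')\le\sigma(J^*\times R')$ whenever $J$ is a dyadic interval and $J^*$ is its ancestor of length $2^{ln}|J|$. The interval $I$ is covered by at most two dyadic intervals $J$ that meet it and satisfy $|I|\le|J|<2|I|$. For these, $J^*\subset2^{ln+3}I$. So $\sigma(R)\le2d^{-l}\sigma(R^{(1,ln+3)})$ for all $l\ge0$.
\end{proof}

\begin{lemma}\label{Finner}
Let $J_i\subset\{1,\dots,n\}$ and $c_i>0$, with $\sum_{i:\,j\in J_i}c_i\ge1$ for every $j$. Let $F_i\ge0$ be functions on $\Z^{J_i}$, understood as constants when $J_i=\emptyset$. Then
$$
\sum_{t\in\Z^n}\prod_iF_i(t|_{J_i})^{c_i}\le\prod_i\|F_i\|_{\ell^1}^{c_i}.
$$
\end{lemma}

\begin{proof}
For sequences $a_i\ge0$ and $c=\sum c_i\ge1$, we have $\sum_s\prod_ia_i(s)^{c_i}\le\prod_i\|a_i\|_{\ell^1}^{c_i}$. To see this, normalize $\|a_i\|_{\ell^1}=1$, use $a_i^{c_i}\le a_i^{c_i/c}$, and apply H\"older's inequality. Apply this in the variable $t_n$ to the factors that depend on $t_n$. This replaces each such $F_i$ by its sum in $t_n$. Repeat with $t_{n-1},\dots,t_1$.
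\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
\textbf{$\bullet$ Sufficiency of \eqref{G}.}
By \eqref{easy} and Theorem \ref{T1}(ii), it is enough to prove $\cN_z(L^q(\nu))\le C\cA$ uniformly in $z$. Let $f_i\ge0$. For $t\in\Z^n$, put $S_t=z+\prod_j[-2^{t_j},2^{t_j}]$. Every rectangle $R\ni z$ lies in some $S_t$ with $|S_t|\le4^n|R|$. Hence
\begin{equation}\label{anch}
\M^z(\vec f\sigma)\approx\sup_{t\in\Z^n}\chi_{S_t}\,|S_t|^{-\beta}\prod_{i=1}^m\int_{S_t}f_i\sigma_i\,dy .
\end{equation}

Fix $i$, and let $J_i=\{j:i\in G_j\}$. For $u\in\Z^{J_i}$, set
$$
E_u=\{y:2^{u_j-1}<|y_j-z_j|\le2^{u_j}\text{ for all }j\in J_i\},\qquad b_i(u)=\|f_i\chi_{E_u}\|_{L^{p_i}(\sigma_i)}.
$$
The sets $E_u$ partition $\R^n$ up to a null set. If $J_i=\emptyset$, there is just one of them, namely $\R^n$.

Let $v=t|_{J_i}$. The set $S_t\cap E_u$ is empty unless $u\le v$ coordinatewise. In that case it lies in the rectangle obtained from $S_t$ by replacing $t_j$ with $u_j$ for $j\in J_i$. Reverse doubling in these variables gives $\sigma_i(S_t\cap E_u)\le C2^{-\varepsilon|v-u|}\sigma_i(S_t)$, where $|\cdot|$ is the $\ell^1$ norm. By H\"older's inequality,
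$$
\int_{S_t}f_i\sigma_i\,dy\le C\sigma_i(S_t)^{1/p_i'}\,Y_i(t|_{J_i}),\qquad Y_i(v):=\sum_{u\le v}2^{-\varepsilon|v-u|/p_i'}b_i(u).
$$
Young's inequality gives $\|Y_i\|_{\ell^{p_i}}\le C\|f_i\|_{L^{p_i}(\sigma_i)}$.

Replace the supremum in \eqref{anch} by an $\ell^q$ sum. Then
$$
\int\M^z(\vec f\sigma)^q\,\nu\,dx\le C\cA^q\sum_{t\in\Z^n}\prod_iY_i(t|_{J_i})^q\le C\cA^q\prod_i\|f_i\|_{L^{p_i}(\sigma_i)}^q .
$$
The last step is Lemma \ref{Finner} with $F_i=Y_i^{p_i}$ and $c_i=q/p_i$. Its hypothesis is exactly \eqref{G}.

\smallskip
\noindent\textbf{$\bullet$ Necessity of \eqref{G}.}
Suppose that $\sum_{i\in G_1}1/p_i<1/q$. Choose $0<\delta<1$ with $m\delta<\beta$, and put $\gamma=\beta-\delta\sum_{i\in G_1}1/p_i'>0$. Let $u(s)=|s|^{\delta-1}\chi_{(-\infty,0)}(s)$.

The weight $u$ is reverse doubling on $\R$. Indeed, let $I$ have center $c$, with $u(I)>0$. Then $u(I)\le C|I|(|I|+|c|)^{\delta-1}$. For $k\ge1$, at least a quarter of $2^kI$ lies in $(-\infty,0)$, so
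$$
u(2^kI)\ge2^{k-2}|I|\,(2^k|I|+|c|)^{\delta-1}\ge 2^{k\delta-2}|I|\,(|I|+|c|)^{\delta-1}.
$$

Let $u_i=u$ for $i\in G_1$, and $u_i=\chi_{[-1,0]}$ otherwise. Define
$$
\sigma_i(x)=u_i(x_1)\prod_{j\ge2}u(x_j),\qquad \nu(x)=x_1^{\gamma q-1}\chi_{(1,\infty)}(x_1)\prod_{j\ge2}\chi_{[1,2]}(x_j).
$$
Then $\sigma_i\in RD_j$ whenever $i\in G_j$. If $\nu(R)W(R)>0$, every side $I_j$ of $R$ contains $[0,1]$. In that case
$$
|R|^{-\beta}\nu(R)^{1/q}W(R)\le C|I_1|^{-\beta+\gamma+\delta\sum_{i\in G_1}1/p_i'}\prod_{j\ge2}|I_j|^{m\delta-\beta}\le C .
$$
So $\cA<\infty$.

Let $T$ be large. For $i\in G_1$ take $f_i=|x_1|^{-\delta/p_i}\chi_{[-T,-1]\times[-1,0]^{n-1}}$, whose norm is $C(\log T)^{1/p_i}$. For the other $i$ take $f_i=\chi_{[-1,0]^n}$. If $x\in[2,T]\times[1,2]^{n-1}$, the rectangle $[-x_1,x_1]\times[-1,2]^{n-1}$ shows that $\M(\vec f\sigma)(x)\ge cx_1^{-\gamma}$. Hence $\|\M(\vec f\sigma)\|_{L^q(\nu)}\ge c(\log T)^{1/q}$. Letting $T\to\infty$ gives $\cN(L^q(\nu))=\infty$.
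\end{proof}

\section{Proof of Theorem 2.4}

By Theorem \ref{T1}(i), we only have to estimate $\cT(X)$. In this section $\beta=\rho+1/q$ and $\rho=\sum_i1/p_i'$.

Fix a rectangle $R=\prod_jI_j$. For $t\in\N_0^n$, put
$$
R_t=\prod_j2^{t_j}I_j,\qquad P(t)=\prod_j(t_j+1),\qquad |t|=\sum_jt_j .
$$
Let $C_t$ be the product of the sets $2^{t_j}I_j\setminus2^{t_j-1}I_j$, where the $j$th factor is $I_j$ if $t_j=0$. The sets $C_t$ partition $\R^n$, and $R_t=\bigcup_{u\le t}C_u$. Moreover,
\begin{equation}\label{cells}
|C_t|\ge2^{-n}|R_t|,\qquad h_R\le4^{n\beta}|R_t|^{-\beta}\ \text{ on }C_t .
\end{equation}

\begin{lemma}\label{growth}
Let $[\vec w]\le A$, $K=(2^{n\beta}A)^{1/\rho}$ and $\kappa=\min_i1/p_i'$. If $N\in\N_0$ and $P(t)\ge N^n(mK+1)$, then $W(R_t)\ge2^{\kappa N}W(R)$.
\end{lemma}

\begin{proof}
Since $\nu^{1/q}\prod_i\sigma_i^{1/p_i'}=1$, H\"older's inequality gives, for every $u\in\N_0^n$,
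$$
2^{-n\beta}|R_u|^\beta\le|C_u|^\beta\le\nu(C_u)^{1/q}W(C_u)\le A|R_u|^\beta\,\frac{W(C_u)}{W(R_u)} .
$$
So $W(C_u)\ge K^{-\rho}W(R_u)$. Hence there is an index $i=i(u)$ with $\sigma_i(C_u)\ge\sigma_i(R_u)/K$.

Suppose that $s\le s'$ and $P(s'-s)\ge mK+1$. There are at least $mK$ points $u\ne s$ with $s\le u\le s'$. At least $K$ of them share the same index $i$. Their cells $C_u$ are disjoint subsets of $R_{s'}\setminus R_s$, each of $\sigma_i$-measure at least $\sigma_i(R_s)/K$. Therefore $\sigma_i(R_{s'})\ge2\sigma_i(R_s)$, and so $W(R_{s'})\ge2^\kappa W(R_s)$.

The case $N=0$ of the lemma is trivial. For $N\ge1$, let $s^l=(\lfloor lt_j/N\rfloor)_j$ for $0\le l\le N$. Then
$$
P(s^l-s^{l-1})\ge\prod_j\big(\lfloor t_j/N\rfloor+1\big)\ge N^{-n}P(t)\ge mK+1 .
$$
Apply the previous paragraph $N$ times.
\end{proof}

\begin{lemma}\label{count}
For $Y\ge1$ and $k\in\N_0$,
$$
\#\{t:P(t)\le Y\}\le Y(1+\log Y)^{n-1},\qquad \#\{t:|t|=k,\ P(t)\le Y\}\le CY^{1-1/n}.
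$$
\end{lemma}

\begin{proof}
Write $a_j=t_j+1$. The first number is at most $\sum_{a_1,\dots,a_{n-1}\le Y}Y/(a_1\cdots a_{n-1})$, which gives the first bound.

For the second, at the cost of a factor $n$ we may assume that $a_n$ is the largest coordinate. Then $a_n\ge(k+1)/n$, and $a_n$ is determined by the other coordinates. So the number is at most
$$
n\sum_{a_1,\dots,a_{n-1}\le k+1}\Big(\frac{nY}{(k+1)a_1\cdots a_{n-1}}\Big)^{1-1/n}\le CY^{1-1/n},
$$
because $\sum_{a\le k+1}a^{1/n-1}\le n(k+1)^{1/n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
\textbf{$\bullet$ Upper bounds.}
Let $K$ be as in Lemma \ref{growth}. By that lemma, for every $\Gamma\subset\N_0^n$,
\begin{equation}\label{sum}
\sum_{t\in\Gamma}\Big(\frac{W(R)}{W(R_t)}\Big)^q\le\sum_{N\ge0}2^{-\kappa qN}\,\#\{t\in\Gamma:P(t)\le(N+1)^n(mK+1)\}.
\end{equation}
Also $\nu(C_t)\le A^q|R_t|^{\beta q}W(R_t)^{-q}$. Using \eqref{cells}, \eqref{sum} and Lemma \ref{count}, we get
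$$
W(R)^q\int h_R^q\,\nu\,dx\le CA^q\sum_t\Big(\frac{W(R)}{W(R_t)}\Big)^q\le CA^qK\big(\log(e+K)\big)^{n-1}.
$$

For the weak type, $\{h_R>\lambda\}$ is covered by the cells $C_t$ for which $k=|t|$ satisfies $\lambda(2^k|R|)^\beta<4^{n\beta}$. Summing over these $k$, and using \eqref{sum} with $\Gamma=\{|t|=k\}$, we get
$$
\lambda^qW(R)^q\,\nu(\{h_R>\lambda\})\le A^q\sum_k\lambda^q(2^k|R|)^{\beta q}\sum_{|t|=k}\Big(\frac{W(R)}{W(R_t)}\Big)^q\le CA^qK^{1-1/n}.
$$
Since $K\approx A^{1/\rho}$, both upper bounds follow.

\smallskip
\noindent\textbf{$\bullet$ Lower bounds.}
Constant weights and \eqref{easy} take care of bounded $A$. For large $A$ we exploit a hyperbolic range of scales, as Lerner \cite{Le} does for $n=p=q=2$, with a different construction of the weight.

For $0<\delta\le1$, let $\phi_\delta(s)=\min(1,|s|^{\delta-1})$. The one-dimensional uncentered maximal operator $M$ satisfies
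\begin{equation}\label{oned}
M\phi_\delta\le4\delta^{-1}\phi_\delta,\qquad M\chi_{[-1,1]}\le2\phi_\delta .
\end{equation}
Indeed, on an interval $I\ni s$ with $|I|\le|s|/2$, the function $|\cdot|^{\delta-1}$ is at most $2|s|^{\delta-1}$. On a longer interval its average is at most $2\delta^{-1}|I|^{\delta-1}\le4\delta^{-1}|s|^{\delta-1}$. With $M\phi_\delta\le1$, this gives the first inequality. The second follows from $M\chi_{[-1,1]}(s)\le\min(1,2/|s|)$.

Now let $K$ be a large parameter, let $Q=[-1,1]^n$, and put
$$
\Phi(x)=\inf\Big\{\prod_j\phi_{\delta_j}(x_j):0<\delta_j\le1,\ \prod_j\delta_j\ge\frac1K\Big\},\qquad \sigma=\chi_Q+\frac\Phi K .
$$
The function $\Phi$ is positive, bounded and upper semicontinuous. Let $x\in R$, and let $(\delta_j)$ be admissible in the infimum. By \eqref{oned}, the average of $\sigma$ over $R$ is at most $(2^n+4^n)\prod_j\phi_{\delta_j}(x_j)$. Taking the infimum gives
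$$
\frac{\sigma(R)}{|R|}\le C_0\Phi(x)\le C_0K\sigma(x)\qquad(x\in R),
$$
with $C_0=2^n+4^n$. Take $w_i=\sigma^{-1/p_i'}$, so that $\sigma_i=\sigma$ and $\nu=\sigma^{-\rho q}$. The last display shows that $[\vec w]\le(C_0K)^\rho$. We choose $K$ so that $(C_0K)^\rho=A$. Note that $W(Q)\ge1$.

Write $x_j=e^{u_j}$, and consider $\Omega=\{u:u_j\ge1,\ \prod_ju_j\le K\}$. For $u\in\Omega$, the choice $\delta_j=1/u_j$ gives $\sigma(x)\le e^n/(Kx_1\cdots x_n)$. Also $h_Q(x)\approx(x_1\cdots x_n)^{-\beta}$ there. Since $\beta q=\rho q+1$, it follows that
$$
h_Q(x)^q\,\nu(x)\,dx\ge cK^{\rho q}\,du\quad\text{on }\Omega .
$$
As $|\Omega|\ge cK(\log K)^{n-1}$, we obtain
$$
\cT(L^q(\nu))\ge cK^{\rho+1/q}(\log K)^{(n-1)/q}.
$$

Finally, let $T=nK^{1/n}$. By the inequality of arithmetic and geometric means, $\Omega$ contains the slab $\{u_j\ge1,\ T-1\le\sum_ju_j\le T\}$. The slab has volume at least $cK^{1-1/n}$, and $h_Q\approx e^{-\beta T}$ on it. Hence
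$$
\cT(L^{q,\infty}(\nu))\ge cK^{\rho+\frac{n-1}{nq}} .
$$
By \eqref{easy}, these are the required lower bounds.
\end{proof}

\section{Product fractional integral operators}

Let $\R^n=\R^{n_1}\times\dots\times\R^{n_d}$, write $x=(x^1,\dots,x^d)$, and let $0<\beta_j<n_j$. Consider
$$
\mathcal Jf(x)=\int_{\R^n}\prod_{j=1}^d|x^j-y^j|^{-\beta_j}f(y)\,dy .
$$
For $z\in\R^n$ and $r\in(0,\infty)^d$, put
$$
s_{z,r}(x)=\prod_{j=1}^d\Big(\frac{r_j^{1/2}}{r_j+|x^j-z^j|}\Big)^{\beta_j},\qquad
\widehat\cA=\sup_{z,r}\|s_{z,r}\|_{L^{p'}(\sigma)}\|s_{z,r}\|_{L^q(\nu)} .
$$
This is the two-tailed characteristic of Sawyer and Wang \cite{SW1}, who proved that its finiteness is necessary for the two-weight inequality. For $d=1$ and $p<q$ it is also sufficient, by a theorem of Sawyer and Wheeden \cite{SWh}.

For $d=2$, an early version of \cite{SW1} proposed a counterexample to sufficiency. A later version reports in a footnote that the example was erroneous, although its introduction still states the negative claim. We show that the condition is sufficient for every $d$.

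\begin{theorem}\label{T5}
Let $1<p<q<\infty$, and let $\sigma,\nu$ be arbitrary weights. The best constant $\cN$ in $\|\mathcal J(f\sigma)\|_{L^q(\nu)}\le\cN\|f\|_{L^p(\sigma)}$ satisfies $\widehat\cA\le\cN\le C\widehat\cA$.
\end{theorem}

\begin{proof}
Let $k(x,y)$ be the kernel of $\mathcal J$. As in \cite{SW1}, the inequality
$$
r_j|x^j-y^j|\le(r_j+|x^j-z^j|)(r_j+|y^j-z^j|)
$$
gives $k(x,y)\ge s_{z,r}(x)s_{z,r}(y)$. Hence $\widehat\cA\le\cN$.

For the converse, let $f,g\ge0$ have compact support, with $\|f\|_{L^p(\sigma)}=\|g\|_{L^{q'}(\nu)}=1$. Put $d\mu=\frac12(f^p\sigma+g^{q'}\nu)\,dx$. We apply Lemma \ref{grid}(c) twice.

The marginal distribution functions of $\mu$ are continuous, so each of them takes different values at the corresponding coordinates of $x$ and $y$ for $\mu\times\mu$-almost every $(x,y)$. Thus Lemma \ref{grid}(c) applies to the rectangle with opposite vertices $x$ and $y$. It gives $Q\in\cD(\mu)$ containing $x$ and $y$, such that each coordinate of $z=z_Q$ lies between the corresponding coordinates of $x$ and $y$. In particular,
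\begin{equation}\label{b1}
\max\big(|x^j-z^j|,|y^j-z^j|\big)\le|x^j-y^j|\qquad(1\le j\le d).
\end{equation}

For each $Q\in\cD(\mu)$ with $\mu(Q)>0$, let $\pi_Q(x)=(|x^j-z_Q^j|)_{j=1}^d$. Let $\mu_Q$ be the image of $\mu|_Q/\mu(Q)$ under $\pi_Q$. This is an absolutely continuous probability measure on some cube $[0,b]^d$, and we build its grid from that cube. By the same argument, for almost every $(x,y)\in Q\times Q$ there is $P\in\cD(\mu_Q)$ containing $\pi_Q(x)$ and $\pi_Q(y)$ such that $r=z_P\in(0,\infty)^d$ satisfies
\begin{equation}\label{b2}
\min\big(|x^j-z^j|,|y^j-z^j|\big)\le r_j\le\max\big(|x^j-z^j|,|y^j-z^j|\big).
\end{equation}

Together, \eqref{b1} and \eqref{b2} give
$$
(r_j+|x^j-z^j|)(r_j+|y^j-z^j|)\le4r_j|x^j-y^j| .
$$
Put $F_{Q,P}=Q\cap\pi_Q^{-1}(P)$. We have shown that, $\mu\times\mu$-almost everywhere,
$$
k(x,y)\le C\sum_{Q\in\cD(\mu)}\ \sum_{P\in\cD(\mu_Q)}(s_{z_Q,z_P}\chi_{F_{Q,P}})(x)\,(s_{z_Q,z_P}\chi_{F_{Q,P}})(y),
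$$
where the rectangles $Q$ with $\mu(Q)=0$ are omitted. Integrate against $g(x)\nu(x)f(y)\sigma(y)\,dx\,dy$, which is absolutely continuous with respect to $\mu\times\mu$. Let $\theta=1/p+1/q'>1$. Since $\mu(F_{Q,P})=\mu(Q)\mu_Q(P)$, H\"older's inequality and two applications of Lemma \ref{grid}(a) give
$$
\int\mathcal J(f\sigma)\,g\,\nu\,dx\le C\widehat\cA\sum_{Q\in\cD(\mu)}\mu(Q)^\theta\sum_{P\in\cD(\mu_Q)}\mu_Q(P)^\theta\le C\widehat\cA .
$$
The theorem follows by duality and monotone convergence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} A. Bulj and V. Kova\v c, \emph{Multi-parameter maximal Fourier restriction}, arXiv:2208.08111.

\bibitem{CXY} M. Cao, Q. Xue and K. Yabuta, \emph{On multilinear fractional strong maximal operator associated with rectangles and multiple weights}, arXiv:1504.03420.

\bibitem{CXY2} M. Cao, Q. Xue and K. Yabuta, \emph{On the boundedness of multilinear fractional strong maximal operator with multiple weights}, arXiv:1512.08681.

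\bibitem{CK} M. Christ and A. Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. 179 (2001), 409--425.

\bibitem{Da} H. Dabhi, \emph{Multiparameter extensions of the Christ--Kiselev maximal theorem: strong variational bounds}, arXiv:2503.22844.

\bibitem{Fi} H. Finner, \emph{A generalization of H\"older's inequality and some probability inequalities}, Ann. Probab. 20 (1992), 1893--1901.

\bibitem{GK} A. Gogatishvili and V. Kokilashvili, \emph{Criteria of strong type two-weighted inequalities for fractional maximal functions}, Georgian Math. J. 3 (1996), 423--446.

\bibitem{GLPT} L. Grafakos, L. Liu, C. P\'erez and R. H. Torres, \emph{The multilinear strong maximal function}, J. Geom. Anal. 21 (2011), 118--149.

\bibitem{KMM} V. Kokilashvili, M. Masty\l o and A. Meskhi, \emph{Two-weight norm estimates for multilinear fractional integrals in classical Lebesgue spaces}, arXiv:1407.8197.

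\bibitem{KM} V. Kokilashvili and A. Meskhi, \emph{Two-weight estimates for strong fractional maximal functions and potentials with multiple kernels}, J. Korean Math. Soc. 46 (2009), 523--550.

\bibitem{LMPT} M. Lacey, K. Moen, C. P\'erez and R. H. Torres, \emph{Sharp weighted bounds for fractional integral operators}, J. Funct. Anal. 259 (2010), 1073--1097.

\bibitem{Le} A. K. Lerner, \emph{Failure of the linear $A_2$ bound for the strong maximal operator}, arXiv:2609.14008.

\bibitem{OR} S. Ombrosi and G. Rey, \emph{Improved weighted bounds for the strong maximal function}, arXiv:2609.17246.

\bibitem{S1} E. Sawyer, \emph{A characterization of a two-weight norm inequality for maximal operators}, Studia Math. 75 (1982), 1--11.

\bibitem{S2} E. Sawyer, \emph{Weighted inequalities for the two-dimensional Hardy operator}, Studia Math. 82 (1985), 1--16.

\bibitem{SW1} E. Sawyer and Z. Wang, \emph{Weighted inequalities for product fractional integrals}, arXiv:1702.03870.

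\bibitem{SW2} E. Sawyer and Z. Wang, \emph{The $\theta$-bump theorem for product fractional integrals}, arXiv:1803.09500.

\bibitem{SWh} E. Sawyer and R. L. Wheeden, \emph{Weighted inequalities for fractional integrals on Euclidean and homogeneous spaces}, Amer. J. Math. 114 (1992), 813--874.

\bibitem{SU} V. D. Stepanov and E. P. Ushakova, \emph{On weighted Hardy inequality with two-dimensional rectangular operator -- extension of the E. Sawyer theorem}, Math. Inequal. Appl. 24 (2021), 617--634.

\bibitem{TY} H. Tanaka and K. Yabuta, \emph{The $n$-linear embedding theorem for dyadic rectangles}, arXiv:1710.08059.

\bibitem{Wa} D. Wang, \emph{On the two-weight problem for one-sided maximal operators in higher dimensions}, arXiv:2609.08975.

\bibitem{Wh} R. L. Wheeden, \emph{A characterization of some weighted norm inequalities for the fractional maximal function}, Studia Math. 107 (1993), 257--272.

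\end{thebibliography}

\end{document}
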